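\documentclass{amsart}
\usepackage{amssymb,mathabx}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\del}{\partial}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Hom}{Hom}

\title{Real Monopole Floer Homology over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We lift the three real monopole Floer homologies of any 3-manifold with involution, together with their cobordism maps, from $\F$ to a twisted integral group ring. We compute the twisting by counting circles in the 3-manifold. For a link it is given by linking numbers, and for a knot it is trivial. For torsion spin$^c$ structures, the twisting is exactly the obstruction to lifting the Floer complex with local coefficients to the ordinary integral group ring. The torus link $T(3,6)$ has no such lift, even modulo four.
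\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The monopole Floer homology of Kronheimer and Mrowka \cite{KM} is defined over the integers. Li \cite{Li22} constructed its \emph{real} counterparts
\[
\widecheck{\HMR}(Y,\s),\qquad \widehat{\HMR}(Y,\s),\qquad \overline{\HMR}(Y,\s)
\]
for a 3-manifold $Y$ with an involution $\iota$ and a real spin$^c$ structure $\s$, and proved that they are functorial under cobordisms. These groups are defined over $\F$. The usual orientation argument is unavailable, because the Dirac operator on real spinors is not complex linear.

The purpose of this paper is to construct the integral theory. Let $\pi$ be the group of components of the real gauge group of $Y$, and let $g\in\pi$ be the class of the constant $-1$. Determinant lines define a central extension and a twisted group ring
\[
1\to\{1,\varepsilon\}\to\tilde\pi\to\pi\to1,\qquad A=A(Y,\s)=\Z[\tilde\pi]/(\varepsilon+1).
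\]
The ring $A$ is free as an abelian group, and $A/2A=\F[\pi]$.

\begin{thm}\label{thm:functor}
For every $(Y,\iota,\s)$, the three real monopole Floer complexes lift to complexes of free $A$-modules, whose homotopy types are independent of the metric and perturbation. For each right $A$-module $M$, the resulting groups $\HMR^\circ(Y,\s;M)$ form a long exact sequence, and carry an operator $\upsilon_i$ of degree $-1$ for each fixed circle, which twists $M$ by a sign character. Their completions are functorial under real cobordisms with coefficients (Definition~\ref{def:cob}). For $M=\F$ one recovers the groups, operators and cobordism maps of \cite{Li22}.
\end{thm}

To use this theorem one needs to know $A$. Represent $u,v\in\pi$ by generic equivariant maps $Y\to S^1$. Let $\langle u,v\rangle\in\F$ be the number of circles in $\{u=v=-1\}$, where we omit those fixed circles along which a certain real line bundle of spinors is a M\"obius band (Definition~\ref{def:pair}). Put $|u|=\frac12([u]\cup c_1(\s))[Y]\bmod 2$.

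\begin{thm}\label{thm:ring}
The pairing $\langle\cdot,\cdot\rangle$ is well defined and bilinear, and $\langle u,u\rangle=\langle u,g\rangle=|u|$. Lifts to $A$ of elements of $\pi$ satisfy
\[
\tilde g^{\,2}=1,\qquad \tilde u\tilde v=(-1)^{\langle u,v\rangle+|u||v|}\,\tilde v\tilde u,
\]
and these relations determine $A$. Coherent orientations exist if and only if the pairing vanishes, and this holds if and only if $\Z$ admits an $A$-module structure. If $Y$ is the double branched cover of a link $K\subset S^3$, then
\begin{equation}\label{eq:link}
\langle u,v\rangle=\tfrac12\lk_\s(K_u,K_v)\pmod 2 .
\end{equation}
Here $K_u$ is the sublink over which $u=-1$, and self-linking numbers are taken in a framing determined modulo four by $\s$.
\end{thm}

In particular, all three flavours are defined over $\Z$ for every knot, and for every link of nonzero determinant.

Coherent orientations are a condition on the whole configuration space. When they fail to exist, one might still hope to attach signs to the actual trajectories so that broken trajectories cancel in each homotopy class. For torsion spin$^c$ structures this is impossible, and so is any algebraic substitute.

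\begin{thm}\label{thm:sharp}
Suppose $c_1(\s)$ is torsion. Let $C$ be any of the three Floer complexes with coefficients in $\F[\pi]$, for any invariant metric and admissible perturbation. The following are equivalent.
\begin{enumerate}
\item[(i)] The pairing $\langle\cdot,\cdot\rangle$ vanishes.
\item[(ii)] $C$ is the reduction of a complex of free $\Z[\pi]$-modules.
\item[(iii)] $C$ is homotopy equivalent to the reduction of a complex of free $(\Z/4)[\pi]$-modules.
\end{enumerate}
These conditions fail for the double branched cover of the torus link $T(3,6)$.
\end{thm}

The torsion hypothesis cannot be dropped, since otherwise the complex may be zero (Section~\ref{sec:ex}).

The closest earlier work is that of Bonciocat \cite{Bon}, on the real Heegaard Floer homology of Guth and Manolescu \cite{GM}. For the hat version with a basepoint on every fixed circle, he found the obstruction to coherent orientations, in the form $F(x,y)+F(x,x)F(y,y)$ for a triple cup product $F$. His obstruction is independent of $\s$ and vanishes for all links in $S^3$. Our pairing restricts to $F$ on gauge transformations equal to $1$ along the fixed set. The contribution of the fixed circles, and with it \eqref{eq:link} and the counterexample, is not seen there.

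On the gauge-theoretic side, orientations over closed 4-manifolds were studied by Tian and Wang \cite{TW} and Baraglia \cite{Bar}. Li \cite{Li26} constructed a multi-framed Floer homology over $\F$, and Li and Manolescu \cite{LM} gave it absolute mod-two gradings. The line bundle in our pairing appears in \cite[Section~3.3]{Li26}. For rational homology spheres, integral groups can also be extracted from the Floer homotopy type of Konno, Miyazawa and Taniguchi \cite{KMT}, whose mod-two homology was identified with $\HMR$ by Xiao \cite{Xiao}.

The principle that orientations in Floer theory are governed by a polarization is due to Cohen, Jones and Segal \cite{CJS}. Rezchikov \cite{Rez} used twisted group rings in Lagrangian Floer theory. We take the nonlinear analysis from \cite{Li22} and the local sign calculations from \cite{KM}.

\subsection{Sectional Guide}
Section~\ref{sec:top} defines the pairing and evaluates it for links. Section~\ref{sec:or} constructs $\tilde\pi$ and its analogue for cobordisms. Theorems~\ref{thm:functor} and~\ref{thm:ring} are proved in Sections~\ref{sec:floer} and~\ref{sec:index}, and the equivalence in Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Knots and the link $T(3,6)$ are treated in Section~\ref{sec:ex}.

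\section{Topological Setup}\label{sec:top}
All 3-manifolds are closed, connected and oriented, and all cobordisms are connected. Involutions preserve orientation and have nonempty fixed set of codimension two. A real spin$^c$ structure $\s=(S,\rho,\tau)$ includes an anti-linear isometric involution $\tau$ of $S$ which covers $\iota$ and satisfies $\tau\rho(\xi)=\rho(\iota_*\xi)\tau$.

The real gauge group is $\mathcal G=\{u:Y\to S^1\mid u\circ\iota=\bar u\}$. By \cite[Section~5.7]{Li22}, its components are contractible and
\[
\pi=\pi_0\mathcal G\cong\{1,g\}\times H,\qquad H=H^1(Y;\Z)^{-\iota^*}.
\]
Each $u\in\mathcal G$ takes a constant value $\pm1$ on each fixed circle $C_i$. This defines characters $\chi_i:\pi\to\{\pm1\}$.

\subsection{A pairing on the gauge group}
Call a pair $f=(u,v):Y\to S^1\times S^1$ of real gauge transformations \emph{generic} if the four points $(\pm1,\pm1)$ are regular values.

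Every pair is homotopic to a generic one. Indeed, near a fixed circle $f=f(C_i)\exp(i\xi)$, where $\xi$ is an odd $\R^2$-valued function. Using an invariant cut-off function, replace $\xi$ near $C_i$ by normal coordinates. Elsewhere $\iota$ acts freely, and ordinary transversality applies on the quotient.

For a generic pair, $Z=f^{-1}(-1,-1)$ is an invariant link with a normal framing $(n_1,n_2)$ satisfying $\iota_*n_j=-n_j$. Each component is fixed pointwise, or is preserved and acted on freely, or is exchanged with another component. Along a fixed component, normalize $n_1$ to have length one. The involution $i\rho(n_1)$ commutes with $\tau$, so
\[
\ell=\{\phi\in S\mid \tau\phi=\phi,\ i\rho(n_1)\phi=\phi\}
\]
is a real line bundle. We call the framing \emph{M\"obius} if $\ell$ is nontrivial. Rotating $n_1$ through an angle $\theta$ rotates $\ell$ through $\theta/2$. Hence the M\"obius framings of $C_i$ form one class modulo two.

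\begin{defn}\label{def:pair}
For a generic pair, $\langle u,v\rangle\in\F$ is the number of components of $Z$ minus the number of fixed components with M\"obius framing.
\end{defn}

Homotopy invariance will follow from Proposition~\ref{prop:local}. If $u=v=1$ on the fixed set, then $\langle u,v\rangle$ is the class of the double cover evaluated on $Z/\iota$. This is the form $F$ of \cite{Bon}.

\subsection{Double branched covers of $S^3$}
Let $Y$ be the double cover of $S^3$ branched along $K$. A framing of $C_i$ projects to a framing of the corresponding component of $K$, and one twist upstairs becomes two downstairs. The M\"obius framings therefore give a framing of $K$ modulo four. Orient $K$ arbitrarily. For sublinks $K'$ and $K''$, let $\lk_\s(K',K'')\in\Z/4$ be the linking number of $K'$ with the push-off of $K''$ in this framing.

\begin{prop}\label{prop:link}
For every generic pair, $\lk_\s(K_u,K_v)=2\langle u,v\rangle$ in $\Z/4$.
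\end{prop}
\begin{proof}
For a regular value $p$ of $f$, let $F_p$ be the push-forward to $S^3$ of the oriented cycle $f^{-1}(p)$. Suppose $q,r\ne p^{\pm1}$. The preimage of an arc from $q$ to $r$ avoiding $p^{\pm1}$ gives a homology from $F_q$ to $F_r$ disjoint from $F_p$. So a cycle supported on $F_p$ has the same linking number with all such $F_q$. In particular, $h=\lk(F_p,F_q)$ does not depend on $p$ or $q$.

For $p\in\{\pm1\}^2$ we have $F_p=K_p+2J_p$, where $K_p$ is the sublink of $K$ on which $f=p$, and $J_p$ is the image of the remaining components. For now, give $K$ the orientation arising in this way. Let $p=(-1,-1)$, $q=(-1,1)$ and $r=(1,-1)$, so that
\[
K_u=K_p\cup K_q,\qquad K_v=K_p\cup K_r.
\]
Put $h_p=\lk(K_p,F_q)=\lk(K_p,F_r)$, and define $h_q,h_r$ likewise. All three are congruent to $h$ modulo two. Expanding $\lk(F_p-K_p,F_q-K_q)\equiv0\pmod 4$ gives $\lk(K_p,K_q)\equiv h_p+h_q-h$. Summing over the three pairs,
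\begin{equation}\label{eq:three}
\lk(K_p,K_q)+\lk(K_p,K_r)+\lk(K_q,K_r)\equiv 6h-3h\equiv-h\pmod4 .
\end{equation}

Next compute $h$ from two regular values close to $p$, at different distances from it. Each of the two cycles consists of a push-off of $K_p$ in the framing $n$ given by $f$, and a $(2,m_J)$-cable of each component $J$ of $J_p$. The cable is connected exactly when the preimage of $J$ in $Y$ is connected, so $m_J$ is odd exactly in that case. The two cables of $J$ have linking number $2m_J$. All other terms involving $J_p$ are divisible by four. Thus
\[
h\equiv\lk_n(K_p,K_p)+2a\pmod 4,
\]
where $a$ is the number of invariant components of $Z$ on which $\iota$ acts freely. With \eqref{eq:three}, this gives $\lk_n(K_u,K_v)\equiv2a$. Passing from $n$ to the M\"obius framing adds $2$ for every fixed component of $Z$ with $\ell$ trivial. The total is $2\langle u,v\rangle$.

Finally, a component of one of the four sublinks has the same linking number modulo two with each of the other three. Reversing it changes $\lk_\s(K_u,K_v)$, modulo four, by zero or by twice the sum of two of these numbers. So the orientation is immaterial.
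\end{proof}

\begin{lem}\label{lem:square}
For the double branched cover of a link in $S^3$, or of a surface in $[0,1]\times S^3$, a real gauge transformation equal to $1$ on the fixed set is the square of a real gauge transformation.
\end{lem}
\begin{proof}
The double cover $\{(y,z)\mid z^2=u(y)\}$ has the involution $(y,z)\mapsto(\iota y,\bar z)$, which is the identity over the fixed set. It therefore descends to an unbranched double cover of the simply connected quotient. A section of that cover gives the square root.
\end{proof}

\section{Orientations}\label{sec:or}
\subsection{Determinant lines}
We identify the spinor bundles of different invariant metrics in the usual way. Consider operators $L=L_0+h$ on real sections of $S\oplus iT^*Y\oplus i\R$. Here $L_0$ is the direct sum of a Dirac operator and $\left(\begin{smallmatrix}*d&-d\\-d^*&0\end{smallmatrix}\right)$ for some invariant metric, and $h$ is bounded on $L^2$. These operators form a contractible space, on which $\mathcal G$ acts by conjugation. An operator is \emph{hyperbolic} if its spectrum misses the imaginary axis. By \cite[Section~7.3]{Li22}, the extended Hessian $L_\fa$ at a nondegenerate critical point in the blow-up is a hyperbolic operator of this form, and $L_{u\fa}=uL_\fa u^{-1}$.

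On each 3-manifold, fix a representative $\s$ of each isomorphism class of real spin$^c$ structures, and a hyperbolic \emph{base operator} $L_\s$. Let $W:Y_-\to Y_+$ be a real cobordism. A \emph{marked structure} $\ft$ on $W$ is a real spin$^c$ structure together with isomorphisms from its boundary restrictions to representatives $\s_\pm$.

Given hyperbolic operators $L_\pm$, attach cylindrical ends to $W$. Consider the operators on real sections which are bounded perturbations of $D^+\oplus(d^*\oplus d^+)$, for some invariant metric, and are asymptotic to $d/dt+L_\pm$ on the ends. They are Fredholm and form a contractible family. Let
\[
\Lambda(L_-,\ft,L_+)
\]
be the two-element set of orientations of its determinant line. For the product structure on a cylinder we write $\Lambda(L_-,L_+)$. Linear gluing \cite{FH}, \cite[Sections~20 and~25.2]{KM} gives products
\[
\Lambda(L_0,\ft_1,L_1)\times\Lambda(L_1,\ft_2,L_2)\to\Lambda(L_0,\ft_1\cup\ft_2,L_2).
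\]
They are associative, odd in each variable, continuous in families, and natural under isomorphisms. We use the conventions of \cite{KM}, where these lines are described by spectral boundary conditions on compact manifolds. The canonical orientation of the invertible operator $d/dt+L$ is the unit of $\Lambda(L,L)$.

\begin{defn}
Let $\tilde{\mathcal P}(W)$ be the set of pairs $(\ft,\mu)$ with $\mu\in\Lambda(L_{\s_-},\ft,L_{\s_+})$, up to isomorphism and homotopy of the markings. Let $\mathcal P(W)$ be the corresponding set of classes of $\ft$ alone. Reversal of $\mu$ is denoted by $\varepsilon$.
\end{defn}

For $W=[0,1]\times Y$ and fixed $\s$, we may take the first marking to be the identity. The second is then an element of $\mathcal G$, so this part of $\mathcal P(W)$ is $\pi$. We define $\tilde\pi$ to be the part of $\tilde{\mathcal P}(W)$ above it. Explicitly, writing $L=L_\s$,
\begin{equation}\label{eq:ext}
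\tilde\pi=\pi_0\{(u,o)\mid u\in\mathcal G,\ o\in\Lambda(L,uLu^{-1})\},\qquad (u,o)(v,o')=(uv,\,o\cdot u_*o').
\end{equation}
Since the components of $\mathcal G$ are contractible, $\tilde\pi$ is a central extension of $\pi$ by $\{1,\varepsilon\}$. Conjugation by either element of $\Lambda(L,L')$ gives the same isomorphism to the extension defined by another base operator $L'$. Thus $\tilde\pi$ and $A$ depend only on $(Y,\iota,\s)$.

A \emph{coherent orientation} is a homotopy invariant choice of an element of $\Lambda(L,\ft,L')$, for all hyperbolic $L,L'$ and all marked structures on the cylinder over $\s$, which is closed under gluing. Taking $L=L'=L_\s$ gives a splitting of $\tilde\pi\to\pi$. Conversely, a splitting gives a coherent orientation once we choose an element of each $\Lambda(L_\s,L)$.

For general $W$, gluing cylinders gives a left action of $\tilde\pi(Y_-,\s_-)$ and a right action of $\tilde\pi(Y_+,\s_+)$ on the part of $\tilde{\mathcal P}(W)$ with these boundary values. Here $\varepsilon$ may have fixed points.

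\begin{lem}\label{lem:cut}
If $W=W_1\cup_YW_2$, then every element of $\tilde{\mathcal P}(W)$ is a product $p_1p_2$ with $p_j\in\tilde{\mathcal P}(W_j)$. The factorization is unique up to $(p_1x,p_2)\sim(p_1,xp_2)$ for $x\in\tilde\pi(Y,\s)$.
\end{lem}
\begin{proof}
To factor $(\ft,\mu)$, choose a marking of $\ft|_Y$ and an orientation over $W_1$. The orientation over $W_2$ is then forced. Two such choices differ by a pair $(u,o)$ as in \eqref{eq:ext}. Isomorphisms and homotopies of the outer markings preserve the resulting class.
\end{proof}

\subsection{Boundary strata}
Choose a representative $\fa$ of every critical gauge orbit. The gauge group acts freely on the blown-up configuration space. Hence a solution $\gamma$ from $[\fa]$ to $[\fb]$, on a cylinder or a cobordism, determines a marked structure $\ft_\gamma$ by identifying its limits with $\fa$ and $\fb$. The class of $\ft_\gamma$ in $\mathcal P(W)$ is the homotopy class $z$ of $\gamma$ in the sense of \cite{Li22}. Put $\Lambda(\gamma)=\Lambda(L_\fa,\ft_\gamma,L_\fb)$.

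We use the following results of \cite[Sections~20, 21.3, 25.2 and~26]{KM}.

\begin{prop}[Kronheimer--Mrowka]\label{prop:KM}
Let $N$ be a regular moduli space with fixed limits and homotopy class. It may consist of unparametrized trajectories, of solutions on a cobordism, or of solutions in a one-parameter family (possibly stretching a neck), or it may be the reducible part of one of these.
\begin{enumerate}
\item[(i)] An element of $\Lambda(\gamma)$ orients $N$ at $\gamma$, continuously in $\gamma$. If $\dim N=0$, write $o(\gamma)$ for the element giving the positive orientation.
\item[(ii)] Suppose $\dim N=1$ and $N$ is oriented by a continuous choice $\mu$ on its homotopy class. A point in the zero-dimensional stratum of its compactification is a tuple $(\gamma_1,\dots,\gamma_r)$ of points of zero-dimensional moduli spaces, with $r\le3$. Its boundary multiplicity is
\[
\eta\cdot\big(o(\gamma_1)\cdots o(\gamma_r)/\mu\big),
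\]
where the sign $\eta$ depends only on the kinds of moduli spaces involved and on the types (irreducible, boundary-stable or boundary-unstable) of their limits.
\item[(iii)] The boundary multiplicities in (ii) sum to zero.
\end{enumerate}
\end{prop}

These statements hold for the real moduli spaces, with the same signs $\eta$. Parts (i) and (ii) are calculations with real Fredholm operators. They compare determinant lines under gluing, and keep track of the translation directions and of the scalar operator normal to the reducibles. Their geometric input is the description of neighbourhoods of strata, which is supplied in the real case by \cite[Sections~8--10, 12 and~13]{Li22}. Part (iii) holds for any compact one-dimensional stratified space with $\delta$-structures \cite[Corollary~21.3.2]{KM}. Complex linearity enters \cite{KM} at a further step, which trivializes the determinant lines globally and compares different homotopy classes. We do not use that step.

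\section{Floer Homologies, Cobordism Maps, and Module Structures}\label{sec:floer}
This section proves Theorem~\ref{thm:functor}. Choose $\lambda_\fa\in\Lambda(L_\s,L_\fa)$ for every critical point. To a point $\gamma$ of a zero-dimensional moduli space from $[\fa]$ to $[\fb]$, assign the \emph{weight}
\[
\omega(\gamma)=[\ft_\gamma,\ \lambda_\fa\cdot o(\gamma)\cdot\lambda_\fb^{-1}]\in\tilde{\mathcal P}(W).
\]
The weight of a trajectory lies in $\tilde\pi$.

\begin{lem}\label{lem:sum}
For a one-dimensional moduli space $N$ as in Proposition~\ref{prop:KM},
\[
\sum_{(\gamma_1,\dots,\gamma_r)}\eta\;\omega(\gamma_1)\cdots\omega(\gamma_r)=0\quad\text{in }\ \Z[\tilde{\mathcal P}(W)]/(\varepsilon+1).
\]
\end{lem}
\begin{proof}
Let $p\in\tilde{\mathcal P}(W)$ lie over the homotopy class of $N$. The intermediate $\lambda$'s cancel in each product, and each product is $p$ or $\varepsilon p$. Suppose $\varepsilon p\ne p$. Then $p$ determines a continuous choice $\mu$ on the whole homotopy class, and the sum is $p$ times the total boundary multiplicity. Suppose instead $\varepsilon p=p$. Then $2p=0$ in the quotient, and the number of terms is even by \cite[Section~9.4]{Li22}.
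\end{proof}

\subsection{The complexes}
Let $M$ be a right $A$-module. Let $C^o,C^s,C^u$ be the sums of copies $M\fa$ of $M$ over the irreducible, boundary-stable and boundary-unstable critical points. Define $\del^o_o,\del^o_s,\del^u_o,\del^u_s$ and the four components of $\bar\del$ by
\[
m\fa\mapsto\sum_{\fb}\sum_\gamma\big(m\cdot\omega(\gamma)\big)\fb,
\]
summing over the same trajectories as in \cite[Section~11.1]{Li22}. On $\bar C=C^s\oplus C^u$ use $\bar\del$. On $\check C=C^o\oplus C^s$ and $\hat C=C^o\oplus C^u$ use
\[
\check\del=\begin{pmatrix}\del^o_o&-\del^u_o\bar\del^s_u\\ \del^o_s&\bar\del^s_s-\del^u_s\bar\del^s_u\end{pmatrix},\qquad
\hat\del=\begin{pmatrix}\del^o_o&\del^u_o\\-\bar\del^s_u\del^o_s&-\bar\del^u_u-\bar\del^s_u\del^u_s\end{pmatrix}.
\]
Lemma~\ref{lem:sum}, summed over homotopy classes, says that these eight operators satisfy the same signed identities as in \cite[Section~22.1]{KM}. The vanishing of $\bar\del^2,\check\del^2,\hat\del^2$ and the exact sequence
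\[
\cdots\to\overline{\HMR}_k(Y,\s;M)\to\widecheck{\HMR}_k(Y,\s;M)\to\widehat{\HMR}_k(Y,\s;M)\to\overline{\HMR}_{k-1}(Y,\s;M)\to\cdots
\]
are algebraic consequences of those identities \cite[Propositions~22.1.4 and~22.2.1]{KM}.

For $M=A$ we get complexes $C^\circ(A)$ of free left modules, and $C^\circ(M)=M\otimes_AC^\circ(A)$. Changing a representative $\fa$ or an orientation $\lambda_\fa$ multiplies a basis element by an element of $\tilde\pi$. For $M=\F$ every weight acts as $1$, and we obtain the complexes of \cite{Li22}. For $M=\F[\pi]$ the weights record only homotopy classes.

\subsection{Cobordism maps and invariance}
The next definition is a twisted form of the local coefficients in \cite[Section~23.3]{KM}.

\begin{defn}\label{def:cob}
A \emph{coefficient system} on $(Y,\iota)$ consists of base operators and a right $A(Y,\s)$-module $M_\s$ for each $\s$. A \emph{cobordism with coefficients} is a real cobordism $W$ together with homomorphisms $\Phi(p):M_{\s_-}\to M_{\s_+}$, for $p\in\tilde{\mathcal P}(W)$, such that
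\[
\Phi(xpy)(m)=\Phi(p)(mx)\,y\qquad\text{for }x\in\tilde\pi(Y_-,\s_-),\ y\in\tilde\pi(Y_+,\s_+).
\]
Composition is given by $\Phi(p_1p_2)=\Phi_2(p_2)\Phi_1(p_1)$, which is well defined by Lemma~\ref{lem:cut}. The identity is the cylinder with $\Phi(x)(m)=mx$.
\end{defn}

Note that $\Phi(\varepsilon p)=-\Phi(p)$, so $\Phi$ can be applied to the identity of Lemma~\ref{lem:sum}. Define the eight operators $m^o_o,\dots,\bar m^u_u$ by
\[
m\fa\mapsto\sum_\fb\sum_\gamma\Phi(\omega(\gamma))(m)\,\fb,
\]
summing over zero-dimensional moduli spaces on $W$. Assemble them into $\check m,\hat m,\bar m$ by the matrices of \cite[Section~25.3]{KM}. The same moduli spaces occur as in \cite{Li22}, so the sums converge in the negative completions of \cite[Section~11.5]{Li22}.

We now apply $\Phi$ to Lemma~\ref{lem:sum} in three situations.
\begin{itemize}
\item The moduli spaces on $W$ give the identities of \cite[Lemma~25.3.6]{KM}. So $\check m,\hat m,\bar m$ are chain maps.
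\item A path of metrics and perturbations gives the chain homotopy of \cite[Proposition~25.3.8]{KM}. So the induced maps depend only on $(W,\Phi)$.
\item Stretching the neck of $W_1\cup_YW_2$ gives the chain homotopy of \cite[Lemma~26.2.2]{KM}. A broken solution at infinite neck length contributes $\Phi(\omega(\gamma_1)\cdots\omega(\gamma_r))$. By Definition~\ref{def:cob}, this is the composite of the maps attached to its pieces. So the composition law holds.
\end{itemize}
On a cylinder with constant data, the isolated solutions are constant and have weight $1$, and the induced map is the identity. This proves functoriality. The choice $M=\F$, $\Phi=\mathrm{id}$ gives the functor of \cite[Section~13]{Li22}.

Now take $M=A$ and a cylinder with different data at its two ends. The chain maps and homotopies above are left $A$-linear. They are also homogeneous, so no completion is needed. Hence the homotopy type of $C^\circ(A)$ is an invariant.

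\subsection{Module structures}
Let $\Z_{\chi_i}$ denote $\Z$ with $\pi$ acting through $\chi_i$. Let $\pi$ act on the group ring of $\{\pm1\}$ through $\chi_i$ as well. Tensor the sequence
\[
0\to\Z_{\chi_i}\to\Z[\{\pm1\}]\to\Z\to0
\]
with $M$. The result is an exact sequence of $A$-modules, with connecting homomorphism
\[
\upsilon_i:\HMR^\circ_k(Y,\s;M)\to\HMR^\circ_{k-1}(Y,\s;M\otimes\Z_{\chi_i}).
\]
Multiplication by $2$ on $\Z$ factors through the middle term, so $2\upsilon_i=0$.

For $M=\F$, this map counts the terms of the differential whose homotopy class has $\chi_i(z)=-1$. The operator of \cite[Section~13.4]{Li22} counts, along the translates of each trajectory, the zeros of a section of the real line bundle with holonomy $\chi_i$. Choose that section to be positive at the representatives $\fa$. Then the number of zeros is odd exactly when $\chi_i(z)=-1$, so the two operators agree. This completes the proof of Theorem~\ref{thm:functor}.

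\section{An Index Formula for the Extension}\label{sec:index}
Write $\tilde u\tilde v=\varepsilon^{c(u,v)}\tilde v\tilde u$ in $\tilde\pi$. The commutator $c:\pi\times\pi\to\F$ is bilinear and alternating.

Take the base operator to be a direct sum of invertible self-adjoint operators on spinors and on forms. The gauge group acts trivially on forms, so that summand contributes nothing and we omit it. Let $D$ be the summand on spinors, a real Dirac operator shifted by a constant. The spectral flow $\SF(u)$ from $D$ to $uDu^{-1}$ is a homomorphism $\pi\to\Z$, and $\SF(u)\equiv|u|\pmod 2$ by \cite[Section~8.3]{Li22}.

The constant $-1$ acts on the determinant line of an operator of index $k$ by $(-1)^k$. Applying \eqref{eq:ext} to the lift $\tilde g=(-1,\text{unit})$ gives
\begin{equation}\label{eq:g}
\tilde g^{\,2}=1,\qquad c(u,g)=|u|.
\end{equation}

\subsection{A mod two index}
Let $X=S^1_s\times S^1_t\times Y$, with $\iota$ acting on the last factor. Let $E\to X$ be a Hermitian bundle with a real structure and an invariant connection. On sections of $(S\oplus S)\otimes E$ which are antiperiodic in $s$ and $t$, consider the coupled operator
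\[
\mathbb D_E=\begin{pmatrix}\nabla_t&\nabla_s-D\\ \nabla_s+D&-\nabla_t\end{pmatrix}.
\]
It is elliptic and skew-adjoint, and commutes with the real structure. So $I(E)=\dim_\C\ker\mathbb D_E\bmod2$ is the mod two index of a real skew-adjoint operator \cite{AS}. It is additive in $E$ and invariant under deformation. In particular, we may discard the constant shift in $D$ when computing it.

Let $E_u$ be the line bundle whose sections satisfy $\zeta|_{s=1}=u\,\zeta|_{s=0}$, with real structure given by conjugation. Define $E'_v$ in the same way using $t$, and set
\[
I(u,v)=I(E_u\otimes E'_v).
\]
The usual rotation homotopy from $\mathrm{diag}(u,u')$ to $\mathrm{diag}(uu',1)$ respects real structures. Hence $E_u\oplus E_{u'}\cong E_{uu'}\oplus\underline\C$. Moreover,
\begin{equation}\label{eq:vanish}
I(\underline\C)=I(E_u)=I(E'_v)=0.
\end{equation}
Indeed, in each case $\del_s$ or $\del_t$ acts on the real kernel as a skew-adjoint operator, and it is invertible by antiperiodicity. It follows that $I(u,v)$ is bilinear.

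\begin{prop}\label{prop:comm}
If $\SF(v)=0$, then $c(u,v)=I(u,v)$.
\end{prop}
\begin{proof}
We first join $D$ to $vDv^{-1}=D+h$ through invertible self-adjoint bounded perturbations $D_t$ of $D$. Let $\Pi$ be the spectral projection of $D$ for a large interval. Then $h-\Pi h\Pi$ is small as an operator $L^2_1\to L^2$, so the segment from $D+h$ to $D+\Pi h\Pi$ consists of invertible operators. The operators $D+\Pi h\Pi$ and $D$ differ only on the finite-dimensional range of $\Pi$. There they have the same signature, because $\SF(v)=0$. So they too are joined through invertible operators.

Let $e_t\in\Lambda(D,D_t)$ be the continuous extension of the unit. Let $o_t\in\Lambda(D_t,uD_tu^{-1})$ be a continuous family. By continuity, $o_0\cdot u_*e_t=e_t\cdot o_t$. For $\tilde u=(u,o_0)$ and $\tilde v=(v,e_1)$ we obtain
\[
\tilde u\tilde v=(uv,\,e_1\cdot o_1),\qquad\tilde v\tilde u=(uv,\,e_1\cdot v_*o_0).
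\]
Thus $c(u,v)$ is $w_1$ of the determinant line of a loop of operators on $\R_s\times Y$, which have limits $D_t$ and $uD_tu^{-1}$. The loop is closed up by $v$.

The limits are invertible for all $t$. We may therefore glue the two ends of the cylinder by $-u$, along a long neck, without changing the determinant line. After a linear homotopy of the bounded terms, we get the loop $Q_t=\nabla_s+D$ of operators on $S^1_s\times Y$, coupled to $E_u\otimes E'_v$ and antiperiodic in $s$.

It remains to recall why $w_1(\det Q_t)$ is the mod two index of $\left(\begin{smallmatrix}\nabla_t&-Q_t^*\\Q_t&-\nabla_t\end{smallmatrix}\right)$ on sections antiperiodic in $t$. Both quantities are additive and homotopy invariant. After stabilization, the loop is homotopic to the sum of an invertible family and the zero map between two bundles of finite rank. The invertible family contributes zero, as one sees by scaling it up. A bundle with holonomy $R\in O(k)$ contributes $\dim\ker(R+1)$, which is odd exactly when $\det R=-1$.
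\end{proof}

\subsection{Localization}
\begin{prop}\label{prop:local}
For every generic pair, $I(u,v)=\langle u,v\rangle$.
\end{prop}
\begin{proof}
We use Witten's deformation \cite{Wit}. The bundle $V=E_u\oplus E'_v$ has the real section
\[
\zeta=(1-s+su,\ 1-t+tv),
\]
which we smooth along $s=0$ and $t=0$. It vanishes transversely, along $\{(\frac12,\frac12)\}\times Z$. A neighbourhood of the zero set is $Z\times B$, where $B\subset\C^2$ is a ball on which the involution acts by conjugation. The real coordinates $x_1,\dots,x_4$ of $B$ correspond to the frame $\del_s,n_1,\del_t,n_2$. Deform the metric and connections to be products there. Deform $\zeta$ to be the projection to $B$ there, keeping its zero set.

Let $E=\Lambda^*V$, with parity operator $\sigma$. By \eqref{eq:vanish}, $I(E)=I(u,v)$. Put $\kappa=\zeta\wedge{}-(\zeta\wedge{})^*$. The operators
\[
\mathbb D_T=\sigma\mathbb D_E+T\kappa
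\]
are real and skew-adjoint, and all have mod two index $I(E)$.

On $Z\times B$ write $\kappa=\sum x_a\kappa_a$ and $\mathbb D_E=\gamma_0\nabla_\theta+\sum\gamma_a\del_a$, where $\theta$ is arc length on $Z$. The $\gamma$'s are anticommuting Hermitian involutions of $S\oplus S$. The $\kappa_a$ anticommute and have square $-1$. Hence
\[
-\mathbb D_T^2=-\nabla_\theta^2+\sum_{a=1}^4\big(-\del_a^2+T^2x_a^2-T\beta_a\big),\qquad\beta_a=\sigma\gamma_a\kappa_a .
\]
The $\beta_a$ are commuting involutions of a bundle of rank $16$. The map $\kappa_a$ reverses the sign of $\beta_a$ and preserves the others. So their joint $(+1)$-eigenspace is a line bundle $\mathcal K\to Z$, with a real structure and an invariant connection. On $Z\times\C^2$, the kernel of this model operator consists of the parallel sections of $\mathcal K$ multiplied by $e^{-T|x|^2/2}$. Its nonzero spectrum is bounded away from zero, uniformly for $T\ge1$.

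Away from the zero set, $-\mathbb D_T^2$ is bounded below by $c_1T^2-c_2T$ with $c_1>0$. Fix a small $\delta>0$ and let $T$ be large. By cutting off and the min-max principle, the eigenvectors of $-\mathbb D_T^2$ with eigenvalue below $\delta$ span a space of the same dimension as the model kernel. On the real part of that space $\mathbb D_T$ is skew-symmetric, so it has even rank. Therefore $I(u,v)$ is the number of components of $Z$ on which $\mathcal K$ has trivial holonomy, modulo two. There are three cases.
\begin{itemize}
\item Two exchanged components have conjugate holonomies, and contribute an even number.
\item Suppose $\iota$ acts freely on a component. Compose parallel transport from $y$ to $\iota y$ with the real structure. This is an anti-linear isometry of a complex line, so its square is $1$. That square is the holonomy, and the component contributes $1$.
\item On a fixed component, a local unit section $\phi$ of $\ell$ gives a frame $(\phi,i\rho(n_2)\phi)$ of $S$. In this frame $\tau$ and all the $\gamma$'s are constant. So $\mathcal K\cong\ell\otimes\C$ as bundles with real structure, and the component contributes $1$ exactly when $\ell$ is trivial.
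\end{itemize}
This is the count in Definition~\ref{def:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
By Proposition~\ref{prop:local}, the pairing is well defined and bilinear. Proposition~\ref{prop:comm} and \eqref{eq:g} give $\langle u,g\rangle=|u|$. The map $(u,-u)$ misses $(-1,-1)$, as does a nearby generic pair. So $\langle u,gu\rangle=0$ and $\langle u,u\rangle=|u|$.

It follows that $c(u,v)+\langle u,v\rangle+|u||v|$ is an alternating bilinear form. By Proposition~\ref{prop:comm} it descends to the cyclic group $\pi/\ker\SF$, so it vanishes. This proves the relations. They determine the extension because $\pi\cong\{1,g\}\times H$ with $H$ free.

If the pairing vanishes, then $|\cdot|=0$ and $c=0$, so the extension splits. If it splits, then $c=0$, so $|\cdot|=0$ by \eqref{eq:g} and the pairing vanishes. An $A$-module structure on $\Z$ is a character $\tilde\pi\to\{\pm1\}$ sending $\varepsilon$ to $-1$, which is equivalent to a splitting. Finally, \eqref{eq:link} is Proposition~\ref{prop:link}.
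\end{proof}

\section{Reducibles and Untwisted Lifts}\label{sec:sharp}
Assume that $c_1(\s)$ is torsion, so that $|\cdot|=0$ and the Floer complexes are $\Z$-graded. In Theorem~\ref{thm:sharp}, (i) implies (ii) because a splitting identifies $A$ with $\Z[\pi]$, and (ii) clearly implies (iii). We prove that (iii) implies (i) by studying the reducibles.

\subsection{Lifting complexes}
Let $R'$ be a ring which is free over $\Z/4$, and let $C$ be a complex of free $R'/2$-modules. We say that $C$ \emph{lifts to $R'$ at $n$} if the differentials $C_{n+1}\to C_n\to C_{n-1}$ lift to maps of free $R'$-modules with zero composite.

\begin{lem}\label{lem:lift}
This property is invariant under homotopy equivalence.
\end{lem}
\begin{proof}
Arbitrary lifts satisfy $\tilde\del^2=2\theta$, where $\theta:C\to C$ is a chain map of degree $-2$. Changing $\tilde\del$ by $2h$ changes $\theta$ by $\del h+h\del$. So $C$ lifts at $n$ exactly when $\theta$ is homotopic to a map vanishing on $C_{n+1}$.

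A lift of a chain map $f:C\to C'$ satisfies $\tilde\del\tilde f-\tilde f\tilde\del=2k$ for some $k$, and then $\theta'f-f\theta=\del k+k\del$. If $f'$ is a homotopy inverse of $f$, it follows that $\theta'\simeq f\theta f'$.
\end{proof}

\subsection{Towers}
Put $w=1+g$. Let $(P,d)$ be a bounded complex of projective $\F[H]$-modules. A \emph{tower over $P$} is a complex $C$ of $\F[\pi]$-modules in which every $C_n$ is a copy of the whole of $\F[\pi]\otimes_{\F[H]}P$, and every differential has the form
\[
\del=w+\del_1+\del_2+\cdots,\qquad\del_1\equiv d\pmod w.
\]
Here $\del_k$ lowers the degree in $P$ by $k$, and may depend on $n$. The next lemma is a real version of the description of coupled Morse complexes in \cite[Sections~33 and~35]{KM}.

\begin{lem}\label{lem:tower}
For a suitable admissible perturbation, $\bar C(\F[\pi])$ is a tower over a free resolution of the trivial $\F[H]$-module $\F$.
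\end{lem}
\begin{proof}
Choose a Morse--Smale function on the torus $\mathbb T$ of reducible solutions, and perturb by its pull-back. On connections modulo gauge, the flow is the product of its gradient flow with a hyperbolic linear flow on coexact forms. Add a small generic perturbation to achieve admissibility. By compactness and the implicit function theorem, the critical points of the flow on connections persist, and nonconstant trajectories still lower the Morse index. Those lowering it by one persist with their homotopy classes. They define the Morse complex $P$ of the universal cover of $\mathbb T$, which is a free resolution of $\F$.

Over each critical connection $\alpha$, the eigenlines of the perturbed Dirac operator give one generator $\alpha_n$ of $\bar C$ in every degree $n$. Choose their representatives over a single representative of $\alpha$. There are two trajectories from $\alpha_n$ to $\alpha_{n-1}$, and their homotopy classes differ by $g$ \cite[Sections~2.1 and~8.4]{Li22}. They give the term $w$.

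It remains to show that a trajectory from $\alpha$ to $\beta$ of index difference one has exactly one lift from $\alpha_n$ to $\beta_{n-1}$. Lifts are nonzero solutions, up to scale, of the linear Dirac equation along the trajectory, with the exponential rates prescribed by the two eigenvalues. On the weighted space which just admits these rates, the Dirac operator has index one, since the degrees differ by one. So its kernel is nonzero. A nonzero solution whose leading coefficient vanished at either end would give a nonconstant reducible trajectory which does not lower the degree. This contradicts regularity. Hence the kernel is a line, and it gives exactly one lift.
\end{proof}

\begin{lem}\label{lem:change}
If $P$ and $P'$ are homotopy equivalent, then every tower over $P$ is homotopy equivalent to a tower over $P'$.
\end{lem}
\begin{proof}
The mapping cylinder gives an isomorphism $P\oplus E\cong P'\oplus E'$, with $E$ and $E'$ bounded, projective and contractible. The tower over $E$ with differential $w+d$ is contracted by any contraction of $E$. Adding it, we may assume $P=P'\oplus U\oplus V$, where $d:U\to V$ is an isomorphism.

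The block $\del_{U\to V}$ differs from $d$ by multiples of $w$ and by terms which lower the degree further. It is therefore invertible, as $w^2=0$ and $P$ is bounded. Cancelling $U$ against $V$ leaves the differential
\[
\del_{P'\to P'}+\del_{U\to P'}\,(\del_{U\to V})^{-1}\,\del_{P'\to V}.
\]
The second term lowers the degree by at least one, and its part of degree $-1$ is divisible by $w$. So the result is a tower over $P'$.
\end{proof}

\subsection{The obstruction}
\begin{prop}\label{prop:nolift}
If the pairing is nonzero, then $\bar C(\F[\pi])$ does not lift to $(\Z/4)[\pi]$ at any $n$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:functor} and Lemma~\ref{lem:lift}, we may use the perturbation of Lemma~\ref{lem:tower}. Choose $u,v\in H$ with $\langle u,v\rangle=1$. They generate a subgroup $H'\cong\Z^2$. Restrict scalars to $\pi'=\{1,g\}\times H'$, and let $A'\subset A$ be the corresponding subring. Free modules remain free. So the restricted complex lifts to $A'/4$ at every $n$, and it suffices to show that it lifts to $(\Z/4)[\pi']$ at no $n$.

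The restriction of $P$ is a bounded free resolution of $\F$ over $\F[H']$. By Lemmas~\ref{lem:lift} and~\ref{lem:change}, we may replace it by the Koszul resolution. Put $x=1+u$ and $y=1+v$. The differential on $C_n$ is then
\begin{align*}
\del e_{12}&=we_{12}+y'e_1+x'e_2+t_ne_0, &\del e_1&=we_1+x''e_0,\\
\del e_0&=we_0, &\del e_2&=we_2+y''e_0,
\end{align*}
where $x',x''\equiv x$ and $y',y''\equiv y$ modulo $w$. These entries may depend on $n$. The coefficient of $e_0$ in $\del^2e_{12}$ is
\begin{equation}\label{eq:coef}
wt_{n-1}+y'x''+x'y''+t_nw=0 .
\end{equation}
Setting $u=v=1$ shows that the augmentation of $t_n$ in $\F$ is independent of $n$.

\emph{Step 1: the augmentation of $t_n$ is $1$.} Suppose it is $0$. By Theorem~\ref{thm:ring}, there is a homomorphism from $A'$ to the Hurwitz quaternions with
\[
\tilde u\mapsto i,\qquad\tilde v\mapsto j,\qquad\tilde g\mapsto1.
\]
Let $\mathfrak p$ be the two-sided ideal generated by $1+i$. Then $\mathfrak p^k$ consists of the elements whose norm is divisible by $2^k$, and $\mathfrak p^2=(2)$. Any lift of $w$ maps into $\mathfrak p^2$, and any lift of $t_n$ maps into $\mathfrak p$. Lifts of $x',x''$ and of $y',y''$ map to $1+i$ and $1+j$ respectively, modulo $\mathfrak p^2$. The lift of \eqref{eq:coef} to $A'/4$ therefore gives
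\[
(1+i)(1+j)+(1+j)(1+i)=2(1+i+j)\in\mathfrak p^3 .
\]
This element has norm $12$, a contradiction.

\emph{Step 2: there is no commutative lift.} Extend scalars to $\F[[x,y]][g]/(g^2-1)$. A lift to $(\Z/4)[\pi']$ would give a lift to $(\Z/4)[[x,y]][g]/(g^2-1)$. Each $t_n$ is now a unit, so we can cancel $e_{12}$ against $e_0$. What remains has basis $e_1,e_2$ in every degree. Its differentials have the form $wB+Q$, where $B$ and $Q$ are matrices over $\F[[x,y]]$ with
\begin{equation}\label{eq:min}
B(0)=I,\qquad Q=Q_2+(\text{terms of degree}\ge3),\qquad Q_2=\begin{pmatrix}xy&x^2\\y^2&xy\end{pmatrix}.
\end{equation}

Suppose that two consecutive differentials have lifts $wB+Q$ and $wB'+Q'$ with product zero, the four matrices now being over $(\Z/4)[[x,y]]$. Since $w^2=2w$,
\[
2BB'+BQ'+QB'=0,\qquad QQ'=0 .
\]
Write $Q(0)=2N$ and $Q'(0)=2N'$. The constant term of the first equation gives $N+N'=I$ modulo two. The linear terms of $Q$ and $Q'$ are even, so the quadratic part of the second equation gives $NQ_2+Q_2N'=0$ modulo two. The coefficient of $xy$ in this equation is $N+N'=0$. This is a contradiction, and Lemma~\ref{lem:lift} completes the proof.
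\end{proof}

For any admissible perturbation, $\check C$ agrees with $\bar C$ in all sufficiently high degrees. Likewise $\hat C$ agrees with a shift of $\bar C$ in all sufficiently low degrees. So if the pairing is nonzero, each of the three complexes fails to lift at some $n$. By Lemma~\ref{lem:lift}, condition (iii) of Theorem~\ref{thm:sharp} fails. This proves the equivalence.

\section{Examples}\label{sec:ex}
For the double branched cover of a link in $S^3$, the involution acts on $H^1(Y;\Z)$ by $-1$. So $H$ has rank $b_1(Y)$.

\subsection{Knots and links of nonzero determinant}
Here $\pi=\{1,g\}$ and $A\cong\Z[\Z/2]$, so there are exactly two $A$-module structures on $\Z$. Each gives a complex of free abelian groups which reduces to the complex of \cite{Li22}. Let $\HMR^\circ(K,\s)_\Z$ be the direct sum of the two homologies. It is a module over $\Z[\upsilon]/(2\upsilon)$, with $\upsilon$ exchanging the summands.

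Let $W$ be the double cover branched along a connected cobordism between two such links, orientable or not. By Lemma~\ref{lem:square}, the real gauge group of $W$ has just the two components of $\pm1$. Hence the part of $\tilde{\mathcal P}(W)$ over a given real spin$^c$ structure has four elements, and each of $\tilde\pi(Y_\pm,\s_\pm)$ acts on it freely and transitively. This identifies the two groups, and so matches the two module structures at one end with those at the other. For a matched pair there is a choice of $\Phi$ with values $\pm1$, unique up to an overall sign. Thus each real spin$^c$ structure on $W$ gives a map of $\HMR^\circ(\cdot)_\Z$, defined up to sign on each summand, which lifts the map of \cite{Li22}. These maps obey the composition law up to the same signs.

For the unknot, $\check C(A)$ has one generator in each nonnegative degree, and each differential is $\pm1\pm\tilde g$. Since $\check\del^2=0$, the differentials alternate between $\pm(1-\tilde g)$ and $\pm(1+\tilde g)$. The two summands of $\widecheck{\HMR}$ are therefore the integral homologies of $\mathbb{RP}^\infty$ with constant and with twisted coefficients.

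\subsection{Links with two components}
By Lemma~\ref{lem:square}, $H$ has rank at most one. By Theorem~\ref{thm:ring}, the pairing then vanishes exactly when $|\cdot|=0$. This includes every torsion spin$^c$ structure.

The two-component unlink has $Y=S^1\times S^2$. If $c_1(\s)$ is twice a generator, the pairing is nonzero. But for a metric of positive scalar curvature and a small perturbation there are no critical points \cite[Section~14]{Li22}. So Theorem~\ref{thm:sharp} does not extend to non-torsion structures.

\subsection{The torus link $T(3,6)$}
This link has three components, and any two have linking number $\pm2$. Its double branched cover is the Brieskorn manifold $\Sigma(2,3,6)$, a nontrivial circle bundle over the torus \cite{Mil}. So $b_1=2$, and $\pi$ modulo squares has eight elements. By Lemma~\ref{lem:square}, every sublink is of the form $K_u$.

Choose $u$ and $v$ so that $K_u$ and $K_v$ are two different components. Formula \eqref{eq:link} gives $\langle u,v\rangle=1$, whatever the framing. Thus \emph{no} spin$^c$ structure on this cover admits coherent orientations. For the torsion structure, this proves the last assertion of Theorem~\ref{thm:sharp}.

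The obstruction is visible in the mod-two groups as well. Take $H'=H$ in the proof of Proposition~\ref{prop:nolift}, and set $x=y=w=0$ in \eqref{eq:min}. We find that $\overline{\HMR}(T(3,6);\F)$ has dimension two in every degree, whereas $H_*(\mathbb T;\F)$ has dimension four.

\end{document}
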